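\documentclass[11pt,leqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\numberwithin{equation}{section}

\renewcommand\d{\partial}
\newcommand\R{\mathbb R}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\pp}{\mathsf p}
\newcommand{\qq}{\mathsf q}
\newcommand{\sD}{\mathsf D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\tw}{\tilde w}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
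\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Stability and instability of large-amplitude shock profiles of $2\times2$ relaxation systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Faye, Rodrigues, Yang and Zumbrun proved convective stability of Saint Venant hydraulic shocks for $F<\sqrt{2\nu(\nu+1)}$, and asked how far their analysis extends to general $2\times2$ relaxation systems. We give an explicit sign criterion for spectral stability, valid for general systems at arbitrary amplitude. For profiles with a subshock we prove nonlinear stability under this criterion, with no spectral gap required. For the Saint Venant equations this yields the necessary and sufficient condition $F\le\sqrt{2\nu(\nu+1)}$, equality included, and an analogous condition for a family of friction laws. We show also that stability of the essential spectrum does not suffice in general. There are unstable smooth and discontinuous profiles of genuinely nonlinear systems that satisfy the subcharacteristic condition at every state. This answers a question of Sukhtayev, Yang and Zumbrun.
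\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Small-amplitude shock profiles of dissipative relaxation systems are stable \cite{L,PZ,MZ2}. At large amplitude, and for stable endstates, nonlinear stability has been reduced to a spectral condition, in \cite{MZ1} for smooth profiles and in \cite{YZ} and the recent \cite{ABYZ} for profiles with one subshock. That condition has been verified for particular models only, among them those of Li and Wu \cite{LW} and the Saint Venant equations
\be\label{sv}
\d_th+\d_xq=0,\qquad \d_tq+\d_x\Big(\frac{q^2}{h}+\frac{h^2}{2F^2}\Big)=h-\frac{|q|q}{h^2}.
\ee
For \eqref{sv}, Sukhtayev, Yang and Zumbrun \cite{SYZ} treated Froude numbers $F<2$. Faye, Rodrigues, Yang and Zumbrun \cite{FRYZ} then considered all $F$. They showed that a hydraulic shock with limiting heights $H_L>H_R$ and $\nu:=\sqrt{H_L/H_R}$ is spectrally stable in an exponentially weighted space if $F<\sqrt{2\nu(\nu+1)}$, and absolutely unstable if $F>\sqrt{2\nu(\nu+1)}$. In the first case they deduced nonlinear stability from a general theory announced as forthcoming. The case of equality is not covered.

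Both papers ask about the general class of Liu \cite{L},
\be\label{gen}
\d_tu+\d_xf(u,v)=0,\qquad \d_tv+\d_xg(u,v)=r(u,v).
\ee
The question in \cite[\S1.2]{SYZ} is whether shock profiles of such systems are always stable. The one in \cite[\S1.2]{FRYZ} is to what extent the Sturm--Liouville argument carries over when the essential spectrum is convectively stable. We address both here.

Throughout, $w=(u,v)$ ranges over a convex open set on which $f,g,r$ are smooth, $r_v<0$ and $f_v\ne0$. Changing the sign of $v$ if needed, we take $f_v>0$. The system is strictly hyperbolic, with speeds $\alpha_1<\alpha_2$. Set
\[
\alpha_*:=f_u-\frac{f_vr_u}{r_v},\qquad \sigma:=\frac{g_v-f_u}{2f_v}.
\]
Where $r=0$, $\alpha_*$ is the speed of the equilibrium equation. The \emph{subcharacteristic condition} is $\alpha_1<\alpha_*<\alpha_2$. We consider waves $W(x-ct)$ that are either smooth and \emph{subsonic}, meaning $\alpha_1<c<\alpha_2$, or consist of a subsonic part on $x<0$ joined by a Lax shock to a constant state (Definition~\ref{d:waves}). On the subsonic part and at the subshock, respectively, we define
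\be\label{damping}
\dd(x):=\sigma(W)'+\frac{|r_v|}{2f_v}\Big(\frac{\alpha_*-\alpha_1}{c-\alpha_1}+\frac{\alpha_2-\alpha_*}{\alpha_2-c}\Big),
\qquad
\dd_0:=\frac{[v]}{[u]}-\sigma(W(0^-)),
\ee
where $[\,\cdot\,]$ is the jump at $0$. We write $\dd_L:=\dd(-\infty)$.

\subsection{Results}

\subsubsection{Spectral stability} (Sections \ref{s:spectral} and \ref{s:sl})
The essential spectrum can be stabilized by exponential weights exactly when $\dd\ge0$ at the subsonic endstates. If
\be\label{crit}
\dd\ge0\ \text{ along the subsonic part},\qquad \dd_0\ge0,
\ee
with strict inequality somewhere, then the wave is convectively spectrally stable (Theorem~\ref{t:spec}). No smallness, convexity or monotonicity is assumed. Condition \eqref{crit} is optimal in the following sense. If it fails, there is a system with the same profile and the same $\dd$ and $\dd_0$ for which the wave is unstable (Proposition~\ref{p:sharp}).

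\subsubsection{Nonlinear stability} (Section \ref{s:stab})
A discontinuous wave with $\dd\ge0$ and $\dd_0>0$ is nonlinearly asymptotically orbitally stable for small perturbations in a weighted $H^2$ space (Theorem~\ref{t:nl}). This includes the case $\dd_L=0$, in which no weight opens a spectral gap. If $\dd_L<0$, the wave is nonlinearly unstable in every weighted space of this kind.

\subsubsection{Hydraulic shocks} (Section \ref{s:sv})
It follows that a discontinuous hydraulic shock of \eqref{sv} is nonlinearly convectively stable \emph{if and only if}
\be\label{threshold}
F\le\sqrt{2\nu(\nu+1)}.
\ee
Theorem~\ref{t:sv} gives the exact threshold for a family of pressure and friction laws, including Manning's law and laminar friction.

\subsubsection{Unstable profiles} (Section \ref{s:unstable})
In general the endstates do not decide stability. Any wave with a nonconstant subsonic part is destabilized by a $C^1$-small change of $g$ near one nonequilibrium state. Unless $\alpha_1+\alpha_2\equiv2c$ on that part, it is also destabilized by a uniformly small change of the relaxation time (Theorem~\ref{t:unstable}). Corollary~\ref{c:liu} gives unstable profiles, smooth and discontinuous, for genuinely nonlinear systems with constant relaxation time, convex equilibrium flux, and the subcharacteristic condition at every state. The answer to the question of \cite{SYZ} is therefore negative.

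\subsection{Discussion and open problems}
The reduction to a scalar second-order equation, and the idea of using the sign of the coefficient of $\lambda$ in it, come from \cite{SYZ,FRYZ}. The weight is in the tradition of Sattinger \cite{Sa}. What we add on the spectral side is the general form \eqref{damping} of the coefficients, and a ground-state substitution that replaces the homotopy argument of those papers. The nonlinear proof uses a Lagrangian change of variables of the type studied by Wagner \cite{Wa}, Lyapunov functionals as in \cite{BC}, and a multiplier of Morawetz type \cite{Mo}. The layered media of Section~\ref{s:unstable} are analogous to distributed feedback lasers \cite{KS}.

Our nonlinear theorem concerns discontinuous waves and uses one particular weight at $-\infty$, whereas the statement of \cite{FRYZ} for \eqref{sv} allows any weight that gives a spectral gap. We obtain no decay rate when $\dd_L=0$. Nonlinear instability is proved as growth of the weighted norm, and says nothing about the invading roll waves computed in \cite{FRYZ}. Finally, our unstable systems are built for the purpose. It would be interesting to find a physical $2\times2$ model with the same instability.

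\section{Traveling waves}\label{s:existence}

We work in the frame moving at speed $c$. Since $f_v>0$, we may use $u$ and $m:=f-cu$ as coordinates. Write $V,G,R$ for $v$, $g-cv$, $r$ as functions of $(u,m)$. Then \eqref{gen} reads
\be\label{um}
\d_tu+\d_xm=0,\qquad \d_tV(u,m)+\d_xG(u,m)=R(u,m).
\ee
Put $a:=G_u$, $b:=G_m-V_u$, $\kappa:=V_m=1/f_v$ and $Z:=\sqrt{a\kappa+b^2/4}$. The relative speeds $\mu_i:=\alpha_i-c$ solve $\kappa\mu^2-b\mu-a=0$, with eigenvectors $(1,\mu_i)$. Hence
\[
a=-\kappa\mu_1\mu_2,\qquad b=\kappa(\mu_1+\mu_2),\qquad \kappa\mu_{1}=\tfrac b2-Z,\qquad\kappa\mu_2=\tfrac b2+Z,
\]
and subsonic means $a>0$. The chain rule gives $\sigma=\frac12(G_m+V_u)$, $R_m=\kappa r_v$ and $R_u=-R_m(\alpha_*-c)$. Therefore
\be\label{d2}
\dd=\tfrac12(G_m+V_u)'-R_m+\frac{bR_u}{2a}.
\ee
Along a profile $W=(\bar u,\bar v)$, the flux $m$ is a constant $\bar m$, and $a\bar u'=R$ on smooth parts.

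\begin{definition}\label{d:waves}
Let $w_L\ne w_R$ be subsonic or supersonic equilibria, with $w_L$ subsonic and $\alpha_*(w_L)>c$. A profile joining $w_L$ to $w_R$ is
\begin{itemize}
\item[(S)] if it is smooth and subsonic on $I:=\R$ and at $w_R$, and $\alpha_*(w_R)<c$;
\item[(D)] if it is smooth and subsonic on $I:=(-\infty,0)$ and at $0^-$, equals $w_R$ on $x>0$, $\alpha_2(w_R)<c$, and the jump at $0$ satisfies the Rankine--Hugoniot conditions and Majda's condition $\dd_0\neq-Z(0^-)$.
\end{itemize}
\end{definition}

Majda's condition says that $[W]$ is not an eigenvector of the first family at $W(0^-)$. It holds whenever $\dd_0\ge0$. In the classification of \cite[Proposition 2.1]{FRYZ}, hydraulic shocks of types (ii)--(iv) are of type (D), and those of type (v) are of type (S).

At a subsonic endstate $w_e$ set
\[
\eta(w_e):=\frac{R_u}{2a}(w_e)=\frac{|r_v|(\alpha_*-c)}{2(\alpha_2-c)(c-\alpha_1)},\qquad\text{and let }\ \eta:=\eta(w_L)>0 .
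\]
On $I$ the function $\bar u$ is constant or strictly monotone, and $W-w_L=O(e^{2\eta x})$ at $-\infty$, together with all derivatives. Define on $I$
\be\label{Omega}
\rho:=\begin{cases}1&\text{in case (S)},\\ \bar u-u_R&\text{in case (D)},\end{cases}
\qquad
\Omega(x):=\rho(x)^2\exp\Big(-\int_0^x\frac{R_u}{a}\Big).
\ee
The function $\rho$ is bounded away from zero. Indeed, a point of the curve $\{m=\bar m\}$ is determined by its coordinate $u$, and in case (D) the point $w_R$ of this curve is not subsonic. Thus $\Omega\simeq e^{-2\eta(w_e)x}$ at each infinite end of $I$. Also $(a\rho')'=R_u\rho'$ in both cases.

\section{Spectral framework and essential spectrum}\label{s:spectral}

\subsection{Linearization}
We use the framework of \cite[\S3.1]{FRYZ}. The space $H^s_{\eta_L,\eta_R}$ consists of functions with $e^{-\eta_Lx}w\in H^s(\R_-)$ and $e^{-\eta_Rx}w\in H^s(\R_+)$, a jump at $0$ being allowed in case (D). \emph{Convective} stability means stability for some $\eta_L\ge0\ge\eta_R$. The eigenvalue equations for the perturbation $(\tilde u,\tilde m)$ are
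\be\label{eig}
\lambda\tilde u+\tilde m'=0,\qquad \lambda(V_u\tilde u+\kappa\tilde m)+(a\tilde u+G_m\tilde m)'=R_u\tilde u+R_m\tilde m .
\ee
In case (D) they are coupled to the shock displacement $\psi$ by
\be\label{eigRH}
\lambda\psi[u]=[\tilde m],\qquad \psi(\lambda[v]-[R])=[a\tilde u+G_m\tilde m].
\ee
In that case both $\mu_i$ are negative at $w_R$. The spatial exponents of \eqref{eig} on $x>0$ therefore have real parts bounded below, uniformly in $\Re\lambda\ge0$. We take $\eta_R$ below this bound, so that eigenfunctions vanish on $x>0$.

For $\lambda\ne0$ write $\tilde m=-\lambda\phi$ and $\tilde u=\phi'$. Then on $I$
\be\label{phi}
(a\phi')'-R_u\phi'=\lambda b\phi'+\big(\kappa\lambda^2+(G_m'-R_m)\lambda\big)\phi .
\ee
In case (D), \eqref{eigRH} gives $\psi=\phi(0)/[u]$ and $a\phi'=\lambda(\frac b2-\dd_0)\phi+a\rho'\phi/\rho$ at $0^-$. Now substitute $\phi=-\rho\zeta$. By \eqref{d2} and \eqref{Omega},
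\[
G_m'-R_m+\frac{b\rho'}{\rho}=\dd+\frac{(\Omega b)'}{2\Omega}.
\]
Since $(a\rho')'=R_u\rho'$, the problem becomes
\begin{align}
(\Omega a\zeta')'&=\lambda^2\Omega\kappa\zeta+\lambda\Big(\Omega b\zeta'+\tfrac12(\Omega b)'\zeta+\Omega\dd\zeta\Big)\quad\text{on }I,\label{zeta}\\
a\zeta'&=\lambda\big(\tfrac b2-\dd_0\big)\zeta\quad\text{at }0^-\text{ in case (D)}.\label{zetaBC}
\end{align}

For large $|\lambda|$ we use instead $\Phi:=(\phi,a\phi'/\lambda)$, which solves
\be\label{Phi}
\Phi'=(\lambda\cM+O(1))\Phi,\qquad \cM:=\frac1a\begin{pmatrix}0&1\\a\kappa&b\end{pmatrix}.
\ee
The eigenvalues of $\cM$ are $(b/2\pm Z)/a$, of opposite signs, with eigenvectors $e_\pm:=(1,b/2\pm Z)$. The boundary condition is $\Phi_2=(b/2-\dd_0+O(1/\lambda))\Phi_1$.

\subsection{Essential spectrum}
At a subsonic endstate, $e^{\gamma x}$ solves \eqref{phi} if and only if
\be\label{disp}
\kappa(\lambda+\mu_1\gamma)(\lambda+\mu_2\gamma)-R_m\lambda+R_u\gamma=0 .
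\ee

\begin{lemma}\label{l:ess}
Let $w_e$ be a subsonic endstate and $\dd_e$ the limit of $\dd$ there.
\begin{itemize}
\item[(i)] If $\dd_e\ge0$ and $\Re\lambda>0$, or if $\dd_e>0$ and $\Re\lambda\ge0$, the roots of \eqref{disp} satisfy $\Re\gamma_-<\eta(w_e)<\Re\gamma_+$.
\item[(ii)] If $\dd_e<0$, then for every $\eta'\in\R$ equation \eqref{disp} has a solution with $\Re\gamma=\eta'$ and $\Re\lambda>0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\gamma=\eta(w_e)+i\xi$, \eqref{disp} reads $\kappa\lambda^2+(\dd_e+ib\xi)\lambda+a(\xi^2+\eta(w_e)^2)=0$. So $\lambda\ne0$, and dividing by $\lambda$ shows that $\Re\lambda$ has the sign of $-\dd_e$. For large real $\lambda$ the two roots lie on opposite sides of $\eta(w_e)$. Claim (i) follows by continuity.

For $\gamma=\eta'+i\xi$ and $\xi\to\infty$, the roots in $\lambda$ are
\[
\lambda^{(1)}=-\mu_1\gamma-\frac{R_u+R_m\mu_1}{2Z}+o(1),\qquad \lambda^{(2)}=-\mu_2\gamma+\frac{R_u+R_m\mu_2}{2Z}+o(1).
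\]
Hence $\Re\lambda^{(1)}/|\mu_1|+\Re\lambda^{(2)}/\mu_2\to-\dd_e/Z$, which gives (ii).
\end{proof}

We recall the standard description of the essential spectrum (\cite[Appendix to Ch.~5]{He}, \cite[\S3.2]{FRYZ}). The resolvent problem is Fredholm of index $0$ exactly when two conditions hold. First, no spatial exponent at $w_L$ has real part $\eta_L$, and none at $w_R$ has real part $\eta_R$. Second, the total number of modes allowed by the weights at the two ends is $2$ in case (S) and $1$ in case (D). By Lemma~\ref{l:ess}, the essential spectrum is therefore convectively stable if and only if $\dd\geq0$ at the subsonic endstates. When this holds, it is stabilized by the \emph{natural weights}: $\eta_L=\eta$, with $\eta_R=\eta(w_R)$ in case (S) and $\eta_R$ sufficiently negative in case (D).

\section{Sturm--Liouville analysis}\label{s:sl}

\subsection{The criterion}

\begin{theorem}\label{t:spec}
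Let $W$ be of type \textup{(S)} or \textup{(D)}. Assume that $\dd\ge0$ on $I$, that $\dd_0\ge0$ in case \textup{(D)}, and that one of these inequalities is strict somewhere. Then, for the natural weights, the spectrum lies in $\{\Re\lambda\le0\}$. The only eigenvalue on the imaginary axis is $0$, and it is simple.
\end{theorem}

\begin{proof}
By Section~\ref{s:spectral} it suffices to consider eigenvalues. Let $\lambda\neq0$ be one, with $\Re\lambda\ge0$. Then $\sqrt\Omega\,\zeta\in H^2(I)$. Multiply \eqref{zeta} by $\bar\zeta/\lambda$, integrate, take real parts, and use \eqref{zetaBC}:
\be\label{identity}
\Re\lambda\int_I\Omega\Big(\kappa|\zeta|^2+a\Big|\frac{\zeta'}{\lambda}\Big|^2\Big)+\int_I\Omega\,\dd\,|\zeta|^2+\Omega(0)\,\dd_0\,|\zeta(0)|^2=0 .
\ee
The last term is absent in case (S). All terms are nonnegative, so all vanish. Hence either $\zeta$ vanishes on an interval, or $\zeta(0)=0$ and then $\zeta'(0)=0$ by \eqref{zetaBC}. In both cases $\zeta\equiv0$, a contradiction.

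For $\lambda=0$ we get $\tilde m=0$ and $(a\tilde u)'=R_u\tilde u$ on $I$. In case (D), \eqref{eigRH} determines $\tilde u(0^-)$ from $\psi$. So the kernel is spanned by the translation mode. For a generalized eigenfunction, integrating the conservation law and using its jump condition would give $u_L=u_R$, which is false.
\end{proof}

\begin{remark}\label{r:unweighted}
Suppose also that both endstates are subcharacteristic. Then no spatial exponent is purely imaginary for $\Re\lambda\ge0$, $\lambda\ne0$; this is the classical stability of constant states. At a subsonic endstate there is then one exponent on each side of the imaginary axis, and by Lemma~\ref{l:ess}(i) the decaying one is allowed by the natural weight. At $w_R$ in case (D) none decays. So there is no nonzero eigenvalue with $\Re\lambda\ge0$ in unweighted $L^2$ either.
\end{remark}

\subsection{Optimality}
Suppose that $W$ is not constant on $I$. A function $s\in C_c^\infty(I)$ may then be viewed as a function of $u$. If $s\ge0$, replacing $V$ by $V+s(u)(m-\bar m)$ in \eqref{um} defines a new relaxation system near the wave. It has the same profile and the same $\dd$ and $\dd_0$. In \eqref{zeta}--\eqref{zetaBC}, the only change is that $\kappa$ becomes $\kappa+s$.

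\begin{proposition}\label{p:sharp}
Let $W$ be nonconstant on $I$, with convectively stable essential spectrum. If \eqref{crit} fails, then for some $0\le s\in C_c^\infty(I)$ the modified system has an eigenvalue with $\Re\lambda>0$, for the natural weights.
\end{proposition}

\begin{proof}
For $\Re\lambda>0$, let $\zeta^-$ and $\zeta^+$ be nontrivial solutions of \eqref{zeta}, analytic in $\lambda$, that satisfy the condition at the left and at the right end of $I$, respectively. They exist by Lemma~\ref{l:ess}(i). For all $x$ outside a discrete set, $\zeta^\pm(x,\cdot)\not\equiv0$. We choose the points $x_1,x_2$ below outside this set.

Consider an interval of length $\delta$, and put $\lambda=a\Lambda/(2Z\delta)$ with $a,Z$ frozen at the point to which the interval shrinks. By \eqref{Phi}, as $\delta\to0$, the solution with Dirichlet datum $e_+-e_-$ at the left end tends at the right end to a nonzero multiple of $e_+-e^{-\Lambda}e_-$. The convergence is locally uniform in $\Lambda\neq0$.

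Suppose first that $\dd<0$ somewhere, and take a short interval $[x_1,x_2]$ on which $\dd<0$. The limiting Dirichlet condition at $x_2$ is $e^{-\Lambda}=1$. By Hurwitz's theorem, the Dirichlet determinant $\Delta^{\rm Dir}$ of $[x_1,x_2]$ has a zero $\lambda_0\ne0$. Identity \eqref{identity} on $[x_1,x_2]$ shows that $\Re\lambda_0>0$. Now add to $\kappa$ two point masses of size $M$, at $x_1$ and $x_2$. Then $a\zeta'$ jumps by $M\lambda^2\zeta$ at each of them. The Wronskian whose zeros are the eigenvalues is a quadratic polynomial in $M$. Up to a nonvanishing factor, its leading coefficient is
\[
\zeta^-(x_1,\lambda)\,\Delta^{\rm Dir}(\lambda)\,\zeta^+(x_2,\lambda).
\]
This function vanishes at $\lambda_0$, but not identically. So for large $M$ there is an eigenvalue near $\lambda_0$. It persists when the point masses are replaced by narrow smooth bumps, since the Wronskians converge locally uniformly.

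Suppose next that $\dd_0<0$, and take a short interval $[x_1,0]$. The limit of \eqref{zetaBC} is $e^{-\Lambda}=-(Z+\dd_0)/(Z-\dd_0)$, a number of modulus in $(0,1)$. Hence $\zeta^+(x_1,\cdot)$ has a zero with positive real part. Add one point mass $M$ at $x_1$. The leading coefficient in $M$ is now $\zeta^-(x_1,\lambda)\zeta^+(x_1,\lambda)$, up to a nonvanishing factor, and we conclude as before.
\end{proof}

\section{Nonlinear convective stability}\label{s:stab}

In this section $W$ is of type (D). For a solution with a single shock at $ct+\psi(t)$, let $w(t,x)$ denote its value at the position $x+ct+\psi(t)$, and let $\tw:=w-W$.

We use the standard local theory for Lax shocks satisfying Majda's condition (\cite{LY,Me,IL}, as applied in \cite{YZ,FR}). A perturbation that is small in $H^2(\R^*)$ and supported away from $0$ generates a unique local solution with $\tw\in C^0(H^2)\cap C^1(H^1)$, $\psi\in C^2$ and $\psi(0)=0$. This solution continues as long as $\|\tw\|_{H^2}$ stays small, and it is piecewise smooth if the perturbation is smooth.

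\begin{theorem}\label{t:nl}
Let $W$ be of type \textup{(D)}.

\textup{(i)} Assume that $\dd\ge0$ on $I$ and $\dd_0>0$, and let $\eta_R$ be sufficiently negative. There are $\delta,C>0$ with the following property. If $\tw_0$ is supported away from $0$ and $\delta_0:=\|\tw_0\|_{H^2_{\eta,\eta_R}}\le\delta$, then the solution is global and
\be\label{bound}
\sup_{t\ge0}\Big(\|\tw(t)\|_{H^2_{\eta,\eta_R}}+|\psi(t)|+|\psi'(t)|\Big)+\Big(\int_0^\infty\|\tw(t)\|^2_{H^2_{\eta/2,\eta_R}}dt\Big)^{1/2}\le C\delta_0 .
\ee
As $t\to\infty$, $\tw(t)\to0$ in $H^s_{\eta',\eta_R}$ for all $s<2$ and $0\le\eta'<\eta$, and
\[
\psi'(t)\to0,\qquad \psi(t)\to\psi_\infty:=\frac1{u_L-u_R}\int_\R\tilde u_0 .
\]
If moreover $\dd_L>0$, then $\|\tw(t)\|_{H^2_{\eta,\eta_R}}+|\psi'(t)|+|\psi(t)-\psi_\infty|\le C\delta_0e^{-\theta t}$ for some $\theta>0$.

\textup{(ii)} Assume that $\dd_L<0$, and let $\eta_L>0\ge\eta_R$ be arbitrary. There are $\tw_0\in C_c^\infty(I)$, arbitrarily small in $H^2_{\eta_L,\eta_R}$, such that $\|\tw(T)\|_{H^2_{\eta_L,\eta_R}}\ge1$ at some time $T$.
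\end{theorem}

Sections~\ref{s:lag}--\ref{s:close} prove (i). It is enough to prove \eqref{bound} and the exponential estimate for $\tw_0\in C_c^\infty(\R^*)$. The general case then follows by approximation, weak compactness and uniqueness. For such data all weighted norms below are finite, by finite speed of propagation. We work on a time interval on which $\|\tw\|_{H^2_{\eta,\eta_R}}\le\eps$, with $\eps$ small. There $\psi'=[m]/[u]$, so $|\psi'|+|\psi''|\lesssim\eps$. The letter $\theta$ denotes small positive constants.

\subsection{Reduction to a half-line}\label{s:lag}
On $x>0$ both characteristic speeds are negative. Let $\cN_+$ be the usual symmetrized $H^2$ energy of $\tw$ on $x>0$, with weight $e^{-2\eta_Rx}$. Then
\[
\cN_+'+(\theta|\eta_R|-C)\cN_++\theta\sum_{k\le2}|\d_x^k\tw(t,0^+)|^2\le0,
\]
with $\theta$ and $C$ independent of $\eta_R$. Set $\fb(t):=\sum_{k\le2}|\d_t^k\tw(t,0^+)|$. For $\eta_R$ sufficiently negative, this inequality and the equation give
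\be\label{right}
\cN_+(t)\lesssim\delta_0^2e^{-2t},\qquad \int e^{2t}\,\fb(t)^2\,dt\lesssim\delta_0^2 .
\ee

On $x<0$ put $\varrho:=u-u_R$ and $j:=m-\bar m$. Then $\varrho_t+(j-\psi'\varrho)_x=0$, and
\[
\fg(t):=(j-\psi'\varrho)(t,0^-)=(j-\psi'\varrho)(t,0^+).
\]
Define a new coordinate $y\le0$ by $\int_y^0\rho=\int_x^0\varrho(t,\cdot)$. It satisfies $\rho(y)y_x=\varrho$ and $\rho(y)y_t=\fg-j+\psi'\varrho$. Let $A(w)$ be the Jacobian of $(f,g)$. Then $\hat w(t,y):=w(t,x)$ solves
\be\label{lag}
\hat w_t+\frac1{\rho(y)}\Big(\varrho\,(A(\hat w)-c)-j+\fg\Big)\hat w_y=(0,r(\hat w)).
\ee
The shock speed now enters only through $\fg$, which vanishes when the right side is unperturbed.

The closure of $W(I)$ is a compact piece of the curve $\{m=\bar m\}$, which is transversal to both eigendirections. So there are Riemann invariants $\mathsf R=(\mathsf R_1,\mathsf R_2)$ near it: take $\mathsf R_i=u$ on the curve, and constant along the integral curves of the other family. Let $z:=\mathsf R(\hat w)-\mathsf R(W(y))$. Then \eqref{lag} takes the form
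\be\label{z}
z_t=\cA z+Bz_y+N,\qquad B=B_0(y,z)-\frac{\fg}{\rho},\qquad N=N_0(y,z)+\fg N_1(y).
\ee
Here $\cA$ is the linearized operator, $B_0$ is \emph{diagonal}, $B_0=O(|z|)$, $N_0=O(|z|^2)$ and $N_1=O(e^{2\eta y})$. The corresponding bounds hold for derivatives.

Write $\|z\|_s:=\|e^{-sy}z\|_{L^2(\R_-)}$. For $s\in\{\eta/2,\eta\}$, the weighted $H^2$ norms of $z$ and of $\tw|_{x<0}$ are equivalent. Indeed, $y_x=1+O(|z|)$, the difference $|x-y|$ is controlled by the $L^1$ norm of either $z$ or $\tw$, and $W(x)-W(y)=O(e^{2\eta y}|x-y|)$.

We now identify $\cA$. When $\fg=0$, \eqref{lag} is equivalent to
\[
\Big(\frac\rho\varrho\Big)_t=\Big(\frac j\varrho\Big)_y,\qquad \Big(\frac{V\rho}\varrho\Big)_t+\Big(G-\frac{Vj}\varrho\Big)_y=\frac{R\rho}\varrho .
\]
Let $(\hat u,\hat m)$ be the linear perturbation $d\mathsf R(W)^{-1}z$, and define the following linear functions of $z$:
\[
\pp:=\frac{\hat m}{\rho},\qquad \zeta:=-\int_{-\infty}^y\frac{\hat u}{\rho},\qquad \qq:=a\zeta_y-\frac b2\pp .
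\]
The first equation linearizes to $\zeta_t=\pp$. Using $W$'s equation $a\rho'=R$, the second linearizes to
\[
V_u\hat u_t+\kappa\hat m_t+(a\hat u+G_m\hat m)_y-V_u\rho'\zeta_t=R_u\hat u+R_m\hat m+a\rho'\zeta_y .
\]
After multiplication by $\Omega/\rho$, this is \eqref{zeta} with $\lambda$ replaced by $\d_t$. Put $\sD:=\d_y-\frac b{2a}\d_t$ and $n:=-\Omega'/\Omega=2\eta+O(e^{2\eta y})$. Then $z_t=\cA z$ reads
\be\label{pq}
\zeta_t=\pp,\qquad \qq=a\sD\zeta,\qquad \qq_t=a\sD\pp,\qquad \frac{Z^2}a\pp_t=\sD\qq-n\qq-\dd\pp .
\ee
The combinations $\qq+Z\pp$ and $\qq-Z\pp$ annihilate $(1,\mu_2)$ and $(1,\mu_1)$, respectively. They are therefore nonvanishing multiples of $z_1$ and $z_2$. By Young's convolution inequality, $\|\zeta\|_s+|\zeta(0)|\lesssim\|z\|_s$ for each $s>0$.

The remaining jump condition is $[G]=[V][m]/[u]$. When $\tw(0^+)=0$, its linearization is $\cB z:=(\qq+\dd_0\pp)(0)=0$. In general it takes the form
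\be\label{BC}
\cB z=\Psi(z(0),\tw(0^+)),\qquad \Psi\text{ smooth},\quad \Psi=O(|z(0)|^2+|\tw(0^+)|).
\ee

\subsection{Linear estimates}
Call a quadratic form \emph{admissible} if it can be written as
\[
\int_{\R_-}\big(\beta_1z_1^2+\beta_2z_2^2+\zeta(\beta_3z_1+\beta_4z_2+\beta_5\zeta)\big)\,dy,\qquad |\beta_i|+|\beta_i'|\lesssim e^{-2\eta y}.
\]
Note that $Z^2\pp^2+\qq^2$ and $\pp\qq$ are combinations of $z_1^2$ and $z_2^2$. We use the same letter for a quadratic form and its polarization.

\begin{lemma}\label{l:lyap}
Assume that $\dd\ge0$ and $\dd_0>0$. Let $s_0=\eta$ if $\dd_L>0$, and $s_0=\eta/2$ if $\dd_L=0$. There is an admissible form $\cE$, with $\cE(z)\simeq\|z\|_\eta^2$, such that whenever $\|z\|_\eta+\|z_y\|_\eta<\infty$,
\[
2\cE(z,\cA z)\le-\theta\big(\|z\|_{s_0}^2+|z(0)|^2\big)+C|\cB z|^2 .
\]
\end{lemma}

\begin{proof}
In this proof $z_t$ stands for $\cA z$. For any function $\chi(y)$, \eqref{pq} gives
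\begin{align}
&\d_t\Big(\frac\Omega{2a}(Z^2\pp^2+\qq^2)\Big)-\sD(\Omega\pp\qq)+\Omega\dd\pp^2=0,\label{E}\\
&\d_t\Big(\chi\frac{Z^2}a\pp\qq\Big)-\sD\Big(\frac\chi2(Z^2\pp^2+\qq^2)\Big)+\frac{(\chi Z^2)'}2\pp^2+\Big(\frac{\chi'}2+n\chi\Big)\qq^2+\chi\dd\pp\qq=0,\label{M}\\
&\d_t\Big(\chi\Big(\frac{Z^2}a\pp\zeta+\frac\dd2\zeta^2\Big)\Big)-\sD(\chi\zeta\qq)+\frac\chi a(\qq^2-Z^2\pp^2)+(\chi'+n\chi)\zeta\qq=0.\label{L}
\end{align}
We integrate these over $\R_-$, using $\int\sD\Theta=\Theta(0)-\frac d{dt}\int\frac b{2a}\Theta$. For the weights chosen below, all forms that appear under $d/dt$ are admissible.

\emph{Step 1.} Identity \eqref{E} produces the form $\frac12\int\Omega(\kappa\pp^2+a\zeta_y^2)\simeq\|z\|_\eta^2$. Its boundary term is
\[
-\Omega\pp\qq(0)=\Omega(0)\big(\dd_0\pp(0)^2-\pp(0)\cB z\big)\ge\theta|z(0)|^2-C|\cB z|^2 .
\]
Choose $\chi>0$ equal to $e^{\eta y/2}$ near $-\infty$, with $\chi'/\chi$ so large on the remaining compact set that $(\chi Z^2)'\gtrsim\chi$ and $\chi'+2n\chi\gtrsim\chi$ everywhere. Add $\eps_1$ times \eqref{M}. The cross term is bounded by $\frac12\Omega\dd\pp^2+C\eps_1^2\chi\qq^2$. For small $\eps_1$ we obtain an admissible form $\cE_1\simeq\|z\|_\eta^2$ with
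\be\label{step1}
\frac d{dt}\cE_1+\theta\Big(\int e^{\eta y/2}|z|^2+\int\Omega\dd\pp^2+|z(0)|^2\Big)\le C|\cB z|^2 .
\ee
Write $X\preceq Y$ if $X\le CY+\frac d{dt}\cE_2$ for some admissible $\cE_2$. It remains to show that $\|z\|_{s_0}^2\preceq Y_1$, where $Y_1$ is the bracket in \eqref{step1}. Then $\cE=\cE_1-\eps_2\cE_2$, with $\eps_2$ small, has the required properties.

\emph{Step 2: $\dd_L>0$.} Take $\chi=\Omega$ in \eqref{M}. Near $-\infty$ we have $\dd\gtrsim1$, and the last three terms are at least $\frac\eta2\Omega\qq^2-C\Omega\dd\pp^2$. On the remaining compact set they are $O(|z|^2)$. Hence $\|z\|_\eta^2\preceq Y_1$.

\emph{Step 3: $\dd_L=0$.} Now $\dd=O(e^{2\eta y})$. Let $\vartheta:=3\eta/2$, $\chi:=e^{-\vartheta y}$, $a_L:=a(w_L)$ and $\mathsf e:=\sD\zeta-\frac\vartheta2\zeta$. Subtract $\frac12\vartheta a_L$ times \eqref{L} from \eqref{M}. The terms in $\pp^2$ cancel to leading order. Up to errors $O(e^{\eta y/2})(|z|^2+|\zeta||z|)$, the undifferentiated terms sum to
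\[
(2\eta-\vartheta)\,a_L^2\,\chi\Big((\sD\zeta)^2-\frac\vartheta2\zeta\sD\zeta\Big)=\frac{\eta a_L^2}2\Big(\chi\mathsf e^2+\frac\vartheta4\sD(\chi\zeta^2)\Big).
\]
Therefore
\[
\int\chi\mathsf e^2+\zeta(0)^2\preceq Y_2:=|z(0)|^2+|\zeta(0)||z(0)|+\int e^{\eta y/2}(|z|^2+|\zeta||z|).
\]
Next, $\sD(e^{-\eta y}\zeta^2)=e^{-\eta y}(\frac\eta2\zeta^2+2\zeta\mathsf e)$. This gives $\|\zeta\|_{\eta/2}^2\preceq\zeta(0)^2+\|\mathsf e\|_{\eta/2}^2\preceq Y_2$. Since $\qq=a(\mathsf e+\frac\vartheta2\zeta)$, also $\|\qq\|^2_{\eta/2}\preceq Y_2$. Identity \eqref{L} with weight $e^{-\eta y}$ then gives $\|\pp\|_{\eta/2}^2\preceq Y_2$. Altogether,
\[
\|z\|_{\eta/2}^2+\|\zeta\|_{\eta/2}^2+\zeta(0)^2\preceq Y_2 .
\]
By Young's inequality the terms of $Y_2$ containing $\zeta$ are absorbed on the left. This leaves $\|z\|_{\eta/2}^2\preceq Y_1$.
\end{proof}

\subsection{Nonlinear stability}\label{s:close}
Let $s\in\{\eta/2,\eta\}$. For any $z$ and $N$ and any diagonal $B(y)$, admissibility gives
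\begin{align}
|\cE(z,N)|&\lesssim\|z\|_s\|N\|_{2\eta-s},\label{e1}\\
|\cE(z,Bz_y)|&\lesssim|B(0)|\big(|z(0)|^2+\|z\|_s^2\big)+\|z\|_s\big\|(|B|+|B_y|)z\big\|_{2\eta-s}.\label{e2}
\end{align}
For \eqref{e2} one integrates by parts in each term, including in the integral that defines the function $\zeta$ associated with $Bz_y$.

Put $z^{(k)}:=\d_t^kz$ and $|z|_k:=\sum_{i+l\le k}|\d_t^i\d_y^lz|$, and set
\[
\cN:=\sum_{k\le2}\cE(z^{(k)}),\qquad \cD:=\sum_{k\le2}\big(\|z^{(k)}\|_{s_0}^2+|z^{(k)}(0)|^2\big).
\]
By Sobolev embedding, $|z|_1\lesssim\eps e^{\eta y}$. The function $\fg$ depends smoothly on $(z(0),\tw(0^+))$ and vanishes when $\tw(0^+)=0$. So, by \eqref{right},
\[
|\fg|+|\fg'|\lesssim\min(\fb,\delta_0e^{-t}),\qquad |\fg''|\lesssim\fb\,(1+\cD^{1/2}).
\]
System \eqref{z} is noncharacteristic, so time and space derivatives control each other:
\be\label{trade}
|z|_2\lesssim\min\Big(\sum_{k\le2}|z^{(k)}|,\ \sum_{k\le2}|\d_y^kz|\Big)+(|\fg|+|\fg'|)e^{2\eta y}.
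\ee
In particular $\cN\lesssim\eps^2$ and $\cN(0)\lesssim\delta_0^2$.

Differentiating \eqref{z} and \eqref{BC} in time gives, for $k\le2$,
\begin{gather*}
z^{(k)}_t=\cA z^{(k)}+Bz^{(k)}_y+N^{(k)},\qquad |\cB z^{(k)}|\lesssim\eps\cD^{1/2}+\fb,\\
|N^{(k)}|\lesssim|z|_1|z|_2+(|\fg|+|\fg'|+|\fg''|)\big(|z|_2+e^{2\eta y}\big).
\end{gather*}
For the terms without $\fg$ we use \eqref{e1}--\eqref{e2} with $s=\eta/2$, together with
\[
\big\||z|_1|z|_2\big\|_{3\eta/2}\lesssim\eps\big\||z|_2\big\|_{\eta/2}\lesssim\eps(\cD^{1/2}+\fb).
\]
This is where the weight $\eta/2$ in Lemma~\ref{l:lyap} is needed. These terms contribute $O(\eps(\cD+\fb^2))$. For the terms with $\fg$ we use $s=\eta$. They contribute $O(\eps(\cD+\fb^2)+\fb\cN^{1/2})$. With Lemma~\ref{l:lyap} we obtain, for small $\eps$,
\be\label{final}
\cN'+\theta\cD\le C\fb^2+C\fb\,\cN^{1/2}.
\ee
By \eqref{right}, $\fb$ is $O(\delta_0)$ in both $L^1$ and $L^2$. Hence $\sup\cN+\int\cD\lesssim\delta_0^2$.

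With \eqref{right}, \eqref{trade} and the equivalence of norms, this gives $\|\tw\|_{H^2_{\eta,\eta_R}}\le C\delta_0$, which is less than $\eps/2$ if $\delta$ is small. So the solution is global, and the bounds on $\tw$ in \eqref{bound} hold. If $\dd_L>0$, then $\cD\gtrsim\cN$, and \eqref{final} gives exponential decay.

In all cases $t\mapsto\|\tw(t)\|_{L^2_{\eta/2,\eta_R}}$ is Lipschitz and square integrable, so it tends to $0$. Interpolation gives the stated convergence of $\tw$. Finally, $|\psi'|\lesssim|\tw(0^-)|+|\tw(0^+)|$, and the conservation law gives
\[
(u_L-u_R)(\psi_\infty-\psi(t))=\int_\R\tilde u(t).
\]
The claims about $\psi$ follow. This proves Theorem~\ref{t:nl}(i). \qed

\subsection{Nonlinear instability}
We prove Theorem~\ref{t:nl}(ii). Let $\mathcal S(t)$ be the linearized evolution about the constant state $w_L$, acting on $H^2(\R)$ with weight $e^{-\eta_Lx}$. By Lemma~\ref{l:ess}(ii) and the Fourier transform, $\|\mathcal S(t)\|\to\infty$. Given $\delta>0$, choose $T$ and $v_0\in C_c^\infty(\R)$ with $\|v_0\|\le\delta$ and $\|\mathcal S(T)v_0\|\ge2$.

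For large $X$, the perturbation $\tw_0:=e^{-\eta_LX}v_0(\cdot+X)$ has the same weighted norm as $v_0$. Up to time $T$ it stays within a bounded distance of $x=-X$, so it does not reach the shock. The function $e^{\eta_LX}\tw(t,\cdot-X)$ solves a symmetrizable quasilinear system. Its linear part converges to that of $\mathcal S$ as $X\to\infty$, and its nonlinear terms carry a factor $e^{-\eta_LX}$. By the usual energy estimates it exists on $[0,T]$, is bounded in $H^3$, and converges in $H^2$ to $\mathcal S(t)v_0$. Hence $\|\tw(T)\|_{H^2_{\eta_L,\eta_R}}\ge1$ for large $X$. \qed

\section{Hydraulic shocks}\label{s:sv}

Consider
\be\label{gas}
\d_th+\d_xq=0,\qquad \d_tq+\d_x\Big(\frac{q^2}h+P(h)\Big)=h\,S(h,U),\qquad U:=\frac qh,
\ee
with $P'>0$ and $S_U<0$. Along a profile $q=ch-q_0$ for a constant $q_0$, and
\[
\sigma=U=c-\frac{q_0}h,\qquad a=P'-\frac{q_0^2}{h^2},\qquad b=-\frac{2q_0}h,\qquad R_m=S_U,\qquad R_u=S+hS_h+\frac{q_0}hS_U .
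\]
Since $U'=q_0S/(ah)$, formulas \eqref{damping} and \eqref{d2} give
\be\label{dgas}
a\,\dd=P'|S_U|-q_0S_h,\qquad \dd_0=\frac{q_0}{H_*},
\ee
where $H_*$ is the height at $0^-$. In case (D), $\alpha_2(w_R)<c$ forces $q_0>0$, so $\dd_0>0$. Subsonicity means $|q_0|<h\sqrt{P'}$. We obtain at once the following.

\begin{corollary}\label{c:gas}
Suppose that $h|S_h|\le\sqrt{P'}\,|S_U|$ on the subsonic part of a wave of \eqref{gas} of type \textup{(S)} or \textup{(D)}. Then Theorem~\ref{t:spec} applies, and so does Theorem~\ref{t:nl}\textup{(i)} in case \textup{(D)}.
\end{corollary}

At equilibria this hypothesis is the weak subcharacteristic condition. We now drop it and take, on $\{h>0,\ q>0\}$,
\be\label{power}
P=\frac{h^\ell}{\ell F^2},\qquad S=1-\Big(\frac U{h^k}\Big)^\beta,\qquad 0<k\le\ell,\quad\beta>0 .
\ee
For $\ell=2$, the choices $(k,\beta)=(\frac12,2)$, $(\frac23,2)$ and $(2,1)$ give \eqref{sv}, Manning's law and laminar friction, respectively. Let $H_L,H_R$ be the limiting heights. Then
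\[
q_0=\frac{H_L^k-H_R^k}{H_R^{-1}-H_L^{-1}}>0,\qquad\text{and we set}\qquad \Xi_L:=kF^2q_0H_L^{k-\ell}.
\]

\begin{theorem}\label{t:sv}
Consider \eqref{gas} with \eqref{power}.
\begin{itemize}
\item[(i)] Every wave of type \textup{(S)} is spectrally stable in the sense of Theorem~\ref{t:spec}.
\item[(ii)] A wave of type \textup{(D)} is spectrally and nonlinearly stable, in the sense of Theorems~\ref{t:spec} and \ref{t:nl}\textup{(i)}, if $\Xi_L\le1$. The decay is exponential if $\Xi_L<1$. If $\Xi_L>1$, the wave is unstable in the sense of Theorem~\ref{t:nl}\textup{(ii)}.
\end{itemize}
For \eqref{sv}, $\Xi_L=F^2/(2\nu(\nu+1))$, so the stability condition is \eqref{threshold}.
\end{theorem}

\begin{proof}
By \eqref{dgas}, $a\dd=P'|S_U|(1-\Xi(h))$, where
\[
\Xi(h):=\frac{kq_0q}{h^2P'},\qquad q=ch-q_0,\qquad \Xi(H_L)=\Xi_L .
\]
It suffices to show that $\Xi<1$ along the profile in case (S), and that $\Xi_L\le1$ implies $\Xi\le1$ on the subsonic part in case (D).

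The line $q=ch-q_0$ is a chord of the strictly convex equilibrium flux $h^{k+1}$. At the endstates, $\alpha_*-c=(kq-q_0)/h$. Since $\alpha_*(w_L)>c$, we get $H_L>H_R$, and the height $h_0$ at which $kq=q_0$ lies strictly between $H_R$ and $H_L$.

At subsonic heights $h\le h_0$ we have $\Xi\le q_0^2/(h^2P')<1$. For $h>h_0$ we have $d\log\Xi/d\log h=q_0/q-\ell<0$, because $k\le\ell$. Let $H_{\min}$ be the infimum of the height on $I$. If $H_{\min}\le h_0$, it follows that $\Xi<1$ throughout. This covers case (S), where $H_{\min}=H_R$. Otherwise $\Xi\le\Xi(H_{\min})$.

In case (D) with $H_*\ge H_L$ we have $H_{\min}=H_L$, and we are done. There remains the case $H_{\min}=H_*<H_L$. Subsonicity gives $H_*>H_R$; put $\omega:=H_R/H_*<1$. Let $U_*$ and $U_R=H_R^k$ be the velocities on the two sides of the subshock. The jump condition reads
\[
q_0(U_*-U_R)=P(H_*)(1-\omega^\ell).
\]
The chord lies above the graph on $[H_R,H_L]$, so $U_*\ge H_*^k$. Hence
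\[
\Xi(H_*)=\frac{kq_0U_*}{\ell P(H_*)}=\frac k\ell\,\frac{1-\omega^\ell}{1-U_R/U_*}\le\frac{(1-\omega^\ell)/\ell}{(1-\omega^k)/k}\le1 .
\]
The last inequality holds because $(1-\omega^s)/s=\int_\omega^1t^{s-1}dt$ decreases in $s$.

For \eqref{sv}, $q_0=H_L^{3/2}/(\nu(\nu+1))$, which gives the stated value of $\Xi_L$.
\end{proof}

\section{Unstable profiles}\label{s:unstable}

\begin{theorem}\label{t:unstable}
Let $W$ be of type \textup{(S)} or \textup{(D)} and nonconstant on $I$. Let $x_0\in I$, $\eps>0$ and $N\in\mathbb N$. Each of the following two modifications of \eqref{gen} can be chosen so that the wave has at least $N$ nonreal eigenvalues with $\Re\lambda>N$, with eigenfunctions that are $O(e^{-N|x|})$.
\begin{itemize}
\item[(a)] Provided $\alpha_1+\alpha_2\ne2c$ at $W(x_0)$, replace $r$ by $r/\tau(u)$. Here $\tau$ is smooth, $|\tau-1|\le\eps$, and $\tau=1$ for $|u-\bar u(x_0)|\ge\eps$. The profile is only reparametrized.
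\item[(b)] Replace $g$ by $g+\Gamma$. Here $\Gamma$ is smooth, $\|\Gamma\|_{C^1}\le\eps$, and $\Gamma$ is supported within distance $\eps$ of $W(x_0)$. The profile is unchanged.
\end{itemize}
\end{theorem}

For small $\eps$, neither modification affects the endstates or the essential spectrum. The first keeps the fluxes, the equilibrium curve, the entropies and the sign of their production. It applies to all hydraulic shocks of types (S) and (D) other than Riemann shocks, including those with $F<2$. The second keeps the source, and it preserves the subcharacteristic condition if that holds at every state. The modifications depend on the wave, so there is no conflict with small-amplitude stability.

\begin{proof}
\emph{Step 1: the modified eigenvalue problem.} On $I$ we identify functions of $x$ with functions of $u=\bar u(x)$.

In case (a), the new space variable $\hat x$ satisfies $\d_{\hat x}=\tau^{-1}\d_x$. Write \eqref{phi} for the new system, return to the variable $x$, and multiply by $\tau^2$. The left side acquires the terms $-a\tau'\phi'/\tau$ and $R\tau_u\phi'/\tau$. They cancel, since $a\bar u'=R$. The result is \eqref{phi} with $\lambda$ replaced by $\lambda\tau(x)$.

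In case (b), take
\be\label{Gamma}
\Gamma=s(u)\,j\,\chi(j/\delta_1),\qquad j:=m-\bar m,
\ee
where $\chi\in C_c^\infty(-1,1)$ is a fixed cutoff equal to $1$ near $0$. Once $s$ is chosen, we have $\|\Gamma\|_{C^1}\le C\|s\|_{L^\infty}$ for small $\delta_1$. Along the profile, the only change is that $G_m$ becomes $G_m+s$.

Put $s=0$ in case (a) and $\tau=1$ in case (b). In both cases $\Phi:=(\phi,\,a\phi'/\lambda-s\phi)$ solves
\be\label{Phi2}
\Phi'=\big(\lambda\cM(\tau,s)+O(1)\big)\Phi,\qquad \cM(\tau,s):=\frac1a\begin{pmatrix}s&1\\a\kappa\tau^2+b\tau s&b\tau\end{pmatrix}.
\ee
The $O(1)$ term involves no derivative of $\tau$ or $s$.

\emph{Step 2: an elliptic product of reflections.} Freeze $a,b,\kappa$ at $x_0$. The matrix $\cM(\tau,s)$ has eigenvalues $k_-<0<k_+$, with projectors $\Pi^\mp$. The matrix $J:=\Pi^+-\Pi^-=(2\cM-\tr\cM)/(k_+-k_-)$ is real and traceless, and $J^2=\mathrm{Id}$. We claim that there is a product $\cW$ of an even number of such matrices, with parameters arbitrarily close to $(\tau,s)=(1,0)$, such that $|\tr\cW|<2$.

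In case (b), index $J$ by $s$ and take $\cW=J_sJ_0$ with $s\ne0$. Then
\[
\tfrac12\tr\cW=\frac{b(b+s)+4a\kappa}{\sqrt{b^2+4a\kappa}\,\sqrt{(b+s)^2+4a\kappa}}\in(-1,1),
\]
by the strict Cauchy--Schwarz inequality.

In case (a), index $J$ by $\tau$. We have
\[
J_\tau=\frac1{2Z\tau}\begin{pmatrix}-b\tau&2\\2a\kappa\tau^2&b\tau\end{pmatrix},\qquad
\langle\tau,\tau'\rangle:=\tfrac12\tr(J_\tau J_{\tau'})=1+\vartheta\Big(\frac\tau{\tau'}+\frac{\tau'}\tau-2\Big),
\]
where $\vartheta:=a\kappa/(2Z^2)$. Since $b\ne0$, $\vartheta\in(0,\frac12)$. Take $\cW=J_{t^2}J_tJ_1J_t$, and put $\xi:=t+t^{-1}-2$. The relation $J_tJ_1+J_1J_t=2\langle t,1\rangle\mathrm{Id}$ gives $J_tJ_1J_t=2\langle t,1\rangle J_t-J_1$. Hence
\[
\tfrac12\tr\cW=2(1+\vartheta\xi)^2-1-\vartheta(\xi^2+4\xi)=1-\vartheta(1-2\vartheta)\xi^2 .
\]
This lies in $(-1,1)$ for $t\neq1$ close to $1$, which proves the claim.

Let $e_\pm$ be the eigenvectors in \eqref{Phi} at $x_0$, and let $d_n:=\det(e_-,\cW^ne_+)$. Since $\det\cW=1$, we have $d_{n+1}+d_{n-1}=2\cos\varphi\,d_n$ with $\varphi\in(0,\pi)$. Also $d_0=2Z>0$. So $d_n=A_0\cos(n\varphi+\varphi_0)$ with $A_0>0$, and $d_n<0$ for some $n\ge1$. Fix such an $n$.

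\emph{Step 3: an unstable layered medium.} Write $\cW^n=J^{(p)}\cdots J^{(1)}$. Form $p$ adjacent layers, the $i$th having the parameters of $J^{(i)}$ and length $1/(k_+^{(i)}-k_-^{(i)})$. Let $T(\Lambda)$ be the transfer matrix of $\Phi'=\Lambda\cM\Phi$ across all of them. Then $\det(e_-,T(\Lambda)e_+)$ is a nonvanishing exponential times $d(e^{-\Lambda})$, where $d$ is the real polynomial
\[
d(E):=\det\big(e_-,(\Pi_p^++E\Pi_p^-)\cdots(\Pi_1^++E\Pi_1^-)e_+\big).
\]
We have $d(-1)=d_n<0$. On the other hand $d(0)>0$. Indeed, all parameters are close to $(1,0)$. So if the eigenvectors for $k_+$ are normalized to have first entry $1$, each $\Pi_i^+$ maps any of them to a positive multiple of its own.

Thus $d(E_0)=0$ for some $E_0\in(-1,0)$. Consequently $\det(e_-,T(\Lambda)e_+)$ has the isolated zeros
\[
\Lambda_l=-\log|E_0|+(2l+1)\pi i,\qquad l\in\mathbb Z,
\]
all with positive real part. Replace the step function $\tau-1$, or $s$, by a smooth function with support in the same interval, with the same bounds, and close to it in $L^1$. Call the resulting parameters $(\tau_0,s_0)$. By Hurwitz's theorem, at least $N$ nonreal zeros with positive real part persist.

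\emph{Step 4: rescaling.} Take $(\tau,s)(x)=(\tau_0,s_0)((x-x_0)/\delta)$ and $\lambda=\Lambda/\delta$. Let $\Lambda$ range over a compact subset of $\{\Re\Lambda>0\}$. By \eqref{Phi2}, the transfer matrix across the modified region tends to $T(\Lambda)$ as $\delta\to0$.

Outside that region write $\Phi=\Phi_+e_+(x)+\Phi_-e_-(x)$. The ratio $\varsigma:=\Phi_-/\Phi_+$ solves a Riccati equation
\[
\varsigma'=-\frac{2Z}a\lambda\varsigma+O(1+|\varsigma|^2),
\]
whose remainder is a quadratic polynomial in $\varsigma$ with bounded coefficients. A contraction argument on the integral equation from $-\infty$ gives a solution $\varsigma=O(\delta)$ on the left of the layers, analytic in $\Lambda$. The corresponding $\Phi$ decays at $-\infty$ at a rate $\gtrsim1/\delta$.

On the right, apply the same argument backward to $\Phi_+/\Phi_-$. In case (S) start from $+\infty$. In case (D) start from the subshock, where the boundary condition prescribes the value $(Z-\dd_0)/(Z+\dd_0)+O(\delta)$; this is bounded by Majda's condition. In both cases $\Phi_+/\Phi_-=O(\delta)$ at the layers.

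The matching determinant of the two solutions is therefore analytic in $\Lambda$, and it converges locally uniformly to $\det(e_-,T(\Lambda)e_+)$. By Hurwitz's theorem, for small $\delta$ it has at least $N$ nonreal zeros with $\Re\Lambda$ bounded below by a positive constant. The numbers $\lambda=\Lambda/\delta$ are the required eigenvalues.
\end{proof}

\begin{corollary}\label{c:liu}
On $\{1/2<u<20\}$ there are systems
\[
\d_tu+\d_xv=0,\qquad \d_tv+\d_xg(u,v)=\tfrac13u^{3/2}-v
\]
that are strictly hyperbolic, genuinely nonlinear in both fields, and subcharacteristic at every state, and that have a spectrally unstable shock profile. The profile can be taken smooth or discontinuous, and it is unstable in any prescribed exponentially weighted space.
\end{corollary}

\begin{proof}
Start from $g=u^2/2$, for which $\alpha_1=-\sqrt u$, $\alpha_2=\sqrt u$ and $\alpha_*=\sqrt u/2$. Take $u_R=1$. For $u_L=4$ we get $c=7/9$ and a wave of type (S). For $u_L=16$ we get $c=7/5$ and a wave of type (D), with $\bar u(0^-)=2c^2-1$ and $\dd_0=c$.

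Apply Theorem~\ref{t:unstable}(b), and add to \eqref{Gamma} the convex function $K(\sqrt{j^2+\delta_1^2}-\delta_1)$, with $K=C_1\|s\|_{L^\infty}$. This function vanishes to second order on $\{j=0\}$, so it changes neither the wave nor its spectrum. The total perturbation has uniformly small gradient. So strict hyperbolicity and the subcharacteristic condition persist.

The $i$th field is genuinely nonlinear if the Hessian of $g$ is nonzero in the direction $(1,\alpha_i)$. In that direction, $u^2/2$ contributes $1$ and the added function contributes a nonnegative amount. On the support of \eqref{Gamma}, $\alpha_i-c$ is bounded away from $0$, so the added function contributes $\gtrsim K/\delta_1$ there. The contribution of \eqref{Gamma} is at most $C\|s\|_{L^\infty}/\delta_1+C_s$ in absolute value, with $C_s$ independent of $\delta_1$. Choosing $C_1$ large, independently of $s$, and then $\delta_1$ small, makes the sum positive.
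\end{proof}

\end{document}
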